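\documentclass[11pt,fleqn]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\title{Quantum spin chains with exact transfer between arbitrary one-excitation states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is shown that any one-excitation state of an $XX$ spin chain with $N+1$ sites can be carried exactly into any other by a time-independent choice of non-negative couplings and of magnetic fields. No condition is placed on the supports or on the complex amplitudes of the two states, and the same holds on every tree of spins. Every pattern of fractional revival is thus realized, from every initial state. When both states are real and the couplings may take either sign, the chain can be given any spectrum that is compatible with perfect state transfer. The product of the transfer time and the spectral width can then be made equal to $\pi N$, and no smaller value suffices for all real pairs. The proofs evaluate two topological degrees, as the number and as the signed number of permutations with prescribed ascents and descents.
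\end{abstract}

\section{Introduction}

A spin chain whose couplings are fixed in advance can perform a quantum information task by its free evolution alone. The basic example is perfect state transfer (PST), in which an excitation placed at one end reaches the other with certainty \cite{Albanese,KayReview,VZ}. In fractional revival (FR), the excitation is instead found in a prescribed superposition of several sites, which provides a way of generating entanglement \cite{Dai,Banchi}. Genest, Vinet and Zhedanov \cite{GVZ} characterized the $XX$ chains whose one-excitation Hamiltonian $J$ satisfies
\begin{align}
\label{two-site}
e^{-iTJ}\ket{0}=\alpha\ket{0}+\beta\ket{N},
\end{align}
gave analytic models for general $\alpha$ and $\beta$, and asked about revivals at more than two sites. We shall consider the general problem of this kind: given unit vectors $\ket{a},\ket{b}\in\mathbb{C}^{N+1}$, is there a nearest-neighbor chain such that
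\begin{align}
\label{main}
e^{-iTJ}\ket{a}=\ket{b}\;?
\end{align}
The matrix $TJ$ has $2N+1$ real parameters and $\ket{b}$ ranges over a sphere of dimension $2N+1$, so there is no parameter to spare.

The closest earlier results are due to Kay, and concern an initial state localized at one site and a real target. In \cite{KayNJP}, such targets are produced with arbitrary accuracy under a non-vanishing condition that excludes consecutive zero amplitudes, and exact solutions are inferred by an appeal to continuity. In \cite{KayQuantum}, the spectrum of a PST chain is kept fixed; exact solutions are found for several targets with small support and numerical ones for the $W$ state. Arbitrary targets have been obtained with auxiliary sites and timed pulses \cite{Moradi}, and arbitrary transformations of the ends of a junction with interleaved phase gates \cite{Morey}. Godsil, Kirkland and Monterde \cite{GKM} showed that any two real states are related by PST for some real symmetric matrix, with no restriction on the range of the couplings. Can\c{c}ado, Coutinho and Spier \cite{CCS} studied the case where both states are single sites of a chain with positive couplings.

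We shall prove that \eqref{main} always has a solution with non-negative couplings, and with $T\|J\|$ bounded in terms of $N$ alone (Theorem \ref{thm:complex}). The proof applies to every tree, and hence to every connected network. For real states on a chain, with couplings of either sign, we shall also determine the optimal cost (Theorem \ref{thm:real}). If $\Delta$ denotes the width of the spectrum of $J$, every real pair is connected with $T\Delta=\pi N$, which is the value that end-to-end PST already requires. For complex states the optimal cost is not determined here, but we show that $T\Delta=O(\epsilon^{-1}N^2\log^2N)$ is enough to solve \eqref{main} with error $\epsilon$ (Theorem \ref{thm:approx}).

The paper is organized as follows. The models are introduced in Section 2, together with their behavior at weak coupling. In Section 3, equation \eqref{main} is separated into a condition on moduli and a condition on phases. In Section 4, the first condition is shown to have a solution for every non-degenerate spectrum. In Section 5, the spectrum is adjusted so that the second holds as well. Section 6 is devoted to real states and to chains that are isospectral to PST chains. The approximate result is derived in Section 7, and we close with remarks on what remains open.

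\section{$XX$ spin chains and trees with engineered couplings}

Let the sites be $0,1,\ldots,N$ with $N\geq 1$, and let each site $k\geq1$ be joined to one site $k^-<k$ by a bond, called the bond $k$. Every tree can be labeled in this way, and the chain corresponds to $k^-=k-1$. The Hamiltonian is
\begin{align}
H=\frac12\sum_{k=1}^{N}J_k\,(\sigma^x_{k^-}\sigma^x_k+\sigma^y_{k^-}\sigma^y_k)+\frac12\sum_{\ell=0}^{N}B_\ell\,(\sigma^z_\ell+1),
\end{align}
with real couplings $J_k$ and real fields $B_\ell$. On the span of the states $\ket{\ell}$ that have a single spin up at the site $\ell$, it acts as
\begin{align}
\label{J}
J=\sum_{\ell=0}^{N}B_\ell\ket{\ell}\bra{\ell}+\sum_{k=1}^{N}J_k\big(\ket{k^-}\bra{k}+\ket{k}\bra{k^-}\big).
\end{align}
We identify $J$ with the point $(B_0,\ldots,B_N,J_1,\ldots,J_N)$ of $\mathbb{R}^{2N+1}$. We write $V_k$ for the set of sites that the bond $k$ separates from the site $0$. For the chain, $V_k=\{k,\ldots,N\}$.

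The letter $\Lambda$ will always stand for a non-degenerate spectrum $\lambda_0<\cdots<\lambda_N$, whose width is $\Delta=\lambda_N-\lambda_0$. On the open set of matrices \eqref{J} with distinct eigenvalues, the spectrum $\Lambda(J)$ and the rank-one projectors
\begin{align}
\label{E}
E_s=\prod_{r\neq s}\frac{J-\lambda_r}{\lambda_s-\lambda_r},\qquad s=0,\ldots,N,
\end{align}
are smooth functions of $J$. Two sets will be used throughout:
\begin{align*}
\Omega&=\{J:\ J\text{ has distinct eigenvalues and all }J_k>0\},\\
P_\Lambda&=\{J:\ J\text{ has spectrum }\Lambda\text{ and all }J_k\geq0\}.
\end{align*}
The first is open in $\mathbb{R}^{2N+1}$ and the second is compact.

For the chain, we recall the link with orthogonal polynomials \cite{Chihara,Gladwell}. The matrices $J\in\Omega$ are in bijection with the pairs formed by a spectrum $\Lambda$ and positive weights $w_0,\ldots,w_N$ of sum $1$, through
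\begin{align}
\label{W}
J=W^\top\diag(\lambda_0,\ldots,\lambda_N)\,W,\qquad W_{s\ell}=\sqrt{w_s}\,\chi_\ell(\lambda_s).
\end{align}
Here $\chi_\ell$ is the orthonormal polynomial of degree $\ell$ for these weights, with positive leading coefficient. The matrix $W$ is orthogonal and $\chi_N(\lambda_s)$ has the sign $(-1)^{N+s}$.

Return now to a general tree. The diagonal matrices in $P_\Lambda$ are
\begin{align*}
J^\tau=\diag(\lambda_{\tau(0)},\ldots,\lambda_{\tau(N)}),
\end{align*}
where $\tau$ is a permutation of $\{0,\ldots,N\}$. The \emph{pattern} of $\tau$ is the sign vector
\begin{align*}
\kappa_k(\tau)=\sgn\big(\tau(k)-\tau(k^-)\big),\qquad k=1,\ldots,N.
\end{align*}
Every element of $\{\pm1\}^N$ is the pattern of some $\tau$. Indeed, one can order the sites one after the other, inserting $k$ just above or just below $k^-$.

Near $J^\tau$ we shall use the coordinates $(B,t)$, where
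\begin{align}
\label{t}
t_k=\frac{J_k}{B_k-B_{k^-}}.
\end{align}
The Jacobian of this change of coordinates has the sign $\prod_k\kappa_k(\tau)$, and $J_k>0$ if and only if $t_k$ has the sign $\kappa_k(\tau)$. Introduce the antisymmetric matrix
\begin{align}
\label{K}
K(t)=\sum_{k=1}^{N}t_k\big(\ket{k^-}\bra{k}-\ket{k}\bra{k^-}\big).
\end{align}
First-order perturbation theory gives the eigenvalues and the normalized eigenvectors near $J^\tau$ as
\begin{align}
\label{pert}
\lambda_{\tau(\ell)}(J)=B_\ell+O(|t|^2),\qquad \ket{\lambda_{\tau(\ell)}}=\big(1+K(t)\big)\ket{\ell}+O(|t|^2).
\end{align}

\section{Spectral conditions for the transfer between two states}

When $J$ has distinct eigenvalues, \eqref{main} is equivalent to
\begin{align}
\label{phases}
e^{-iT\lambda_s}E_s\ket{a}=E_s\ket{b},\qquad s=0,\ldots,N.
\end{align}
This requires the two states to be \emph{cospectral}, that is, $\bra{a}E_s\ket{a}=\bra{b}E_s\ket{b}$ for all $s$. Conversely, for cospectral states the vectors $E_s\ket{a}$ and $E_s\ket{b}$ differ by a phase, since $E_s$ has rank one. It then remains to match that phase with $e^{-iT\lambda_s}$.

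For the two ends of a chain, cospectrality amounts to mirror symmetry, and the phases are matched, up to a global factor $e^{i\phi}$, when
\begin{align}
\label{PST}
e^{-iT\lambda_s}=e^{i\phi}(-1)^{N+s},\qquad s=0,\ldots,N;
\end{align}
see \cite{KayReview,VZ}. A spectrum obeying \eqref{PST} will be called a PST spectrum. For general states no such symmetry is available, and the phases depend on $J$.

Let $A$ be any real symmetric matrix of trace zero and set
\begin{align}
\label{F}
F_A(J)=\big(\Tr AE_0,\ldots,\Tr AE_N\big),\qquad S_k=-\sum_{\ell\in V_k}A_{\ell\ell}.
\end{align}
The map $F_A$ takes its values in the hyperplane $\mathcal{H}\subset\mathbb{R}^{N+1}$ of vectors with zero sum. To a pair of states, with components $a_\ell$ and $b_\ell$, we attach the entrywise real part $A=\operatorname{Re}(\ket{a}\bra{a}-\ket{b}\bra{b})$. As the $E_s$ are real, the states are cospectral if and only if $F_A(J)=0$. Moreover,
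\begin{align}
\label{flux}
S_k=\sum_{\ell\in V_k}\big(|b_\ell|^2-|a_\ell|^2\big)
\end{align}
is the net probability that has to cross the bond $k$. We call it the \emph{flux} through that bond.

If $J_k=0$, the projector on the sites of $V_k$ commutes with $J$. The eigenvalues being distinct, it is a sum of some of the $E_s$. Therefore
\begin{align}
\label{barrier}
F_A(J)=0\ \text{ and }\ J_k=0\quad\Longrightarrow\quad S_k=0.
\end{align}
We say that $A$, or the pair of states, is \emph{admissible} if no flux vanishes, and we then call $\sigma=(\sgn S_1,\ldots,\sgn S_N)$ its \emph{flux pattern}. Each flux is a non-constant real analytic function of the pair. Admissible pairs are thus dense, both among complex pairs and among real pairs.

By \eqref{barrier}, a solution with positive couplings cannot reach the boundary $J_k=0$ while $A$ stays admissible. This allows the use of the Brouwer degree, whose standard properties we recall \cite{Dold,OR}. Let $f$ be a continuous map from $\Omega$ to an oriented manifold of dimension $2N+1$, and let $y$ be a point for which $f^{-1}(y)$ is compact. An integer $\deg(f,y)$ is then defined, with the following properties.
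\begin{enumerate}
\item[(i)] If $\deg(f,y)\neq0$, the equation $f(J)=y$ has a solution.
\item[(ii)] If $f$ is smooth and its Jacobian is non-zero at every solution, $\deg(f,y)$ is the sum of the signs of these Jacobians.
\item[(iii)] The degree is unchanged when $f$ and $y$ vary continuously and all solutions stay in a fixed compact subset of $\Omega$.
\end{enumerate}

\section{Cospectral states in models with a prescribed spectrum}

Fix a tree, a spectrum $\Lambda$ and an admissible matrix $A$ with flux pattern $\sigma$. We shall compute the degree at $(\Lambda,0)$ of
\begin{align*}
f_A:\Omega\to\mathbb{R}^{N+1}\times\mathcal{H},\qquad f_A(J)=\big(\Lambda(J),F_A(J)\big).
\end{align*}
The matrices with flux pattern $\sigma$ form a convex set. If $A_u$, $0\leq u\leq1$, is a segment in that set, the pairs $(u,J)\in[0,1]\times P_\Lambda$ with $F_{A_u}(J)=0$ form a compact set, and all these $J$ lie in $\Omega$ by \eqref{barrier}. The degree is hence defined, and by (iii) it is the same for all matrices with flux pattern $\sigma$.

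We may therefore replace $A$ by a matrix for which all solutions are weakly coupled. Take
\begin{align}
A_\delta=C+\delta\diag(A_{00},\ldots,A_{NN}),\qquad C=\frac12\sum_{k=1}^{N}\big(\ket{k^-}\bra{k}+\ket{k}\bra{k^-}\big).
\end{align}
Its fluxes are $\delta S_k$, so its flux pattern is $\sigma$ for every $\delta>0$. Consider first $\delta=0$. If $J\in P_\Lambda$ and $F_C(J)=0$, then
\begin{align*}
0=\sum_{s}\lambda_s\Tr CE_s=\Tr CJ=J_1+\cdots+J_N,
\end{align*}
so that $J$ is one of the $J^\tau$. Conversely, each $J^\tau$ is a zero of $F_C$. Since $P_\Lambda$ is compact, for small $\delta$ all zeros of $F_{A_\delta}$ in $P_\Lambda$ lie in prescribed small neighborhoods of the $J^\tau$.

Near $J^\tau$, formula \eqref{pert} gives
\begin{align}
\label{local}
\Tr A_\delta E_{\tau(\ell)}=(Mt)_\ell+\delta A_{\ell\ell}+O(|t|^2),\qquad (Mt)_\ell=t_\ell-\sum_{m:\,m^-=\ell}t_m,
\end{align}
with $t_0=0$. The sum of $(Mt)_\ell$ over $\ell\in V_k$ telescopes to $t_k$. Thus $M$ is an isomorphism from $\mathbb{R}^N$ to $\mathcal{H}$, and it does not depend on $\tau$.

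Reorder the components by $\tau$ in both factors of $\mathbb{R}^{N+1}\times\mathcal{H}$. This has determinant $\sgn\tau$ on $\mathbb{R}^{N+1}$. It also has determinant $\sgn\tau$ on $\mathcal{H}$, because it fixes the normal vector $(1,\ldots,1)$. The orientation of the product is hence preserved. After this reordering, \eqref{pert} and \eqref{local} show that the differential of $J\mapsto(\Lambda(J),F_C(J))$ at $J^\tau$, in the coordinates $(B,t)$, is the direct sum of the identity and $M$. In the original coordinates the Jacobian at $J^\tau$ therefore has the sign
\begin{align}
\label{index}
\varepsilon\prod_{k=1}^{N}\kappa_k(\tau),
\end{align}
where $\varepsilon=\pm1$ does not depend on $\tau$.

Allow for the moment couplings of either sign. By the implicit function theorem, for small $\delta$ there is exactly one $J$ near $J^\tau$ with spectrum $\Lambda$ and $F_{A_\delta}(J)=0$, and the Jacobian there has the sign \eqref{index}. Summing \eqref{local} over $V_k$ shows that this solution has
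\begin{align*}
t_k=\delta S_k+O(\delta^2).
\end{align*}
For small $\delta>0$, it belongs to $\Omega$ if and only if $\kappa(\tau)=\sigma$. The solutions in $\Omega$ thus all have the same sign \eqref{index}, and (ii) yields
\begin{align}
\label{degree}
\big|\deg\big(f_A,(\Lambda,0)\big)\big|=\#\{\tau:\ \kappa(\tau)=\sigma\}\geq1.
\end{align}
If $A$ is not admissible, it is a limit of admissible matrices, and the corresponding solutions have a limit point in $P_\Lambda$. We have obtained the following.

\begin{theorem}
\label{thm:cospectral}
On any tree, for every spectrum $\Lambda$ and every real symmetric matrix $A$ of trace zero, there is a $J\in P_\Lambda$ with $F_A(J)=0$. In particular, any two unit vectors of $\mathbb{C}^{N+1}$ are cospectral for some $J\in P_\Lambda$. The coupling $J_k$ is positive whenever $S_k\neq0$.
\end{theorem}

\section{Matching the phases for arbitrary complex states}

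We now use the freedom in $\Lambda$ to satisfy \eqref{phases}. The solution given by Theorem \ref{thm:cospectral} need not be unique, nor continuous in $\Lambda$. It will be enough, however, to choose the phases continuously on a small cube of spectra.

We need three standard facts on semialgebraic sets, that is, finite Boolean combinations of sets defined by polynomial inequalities \cite[Chapters 2, 3 and 6]{vdD}. Projections of semialgebraic sets are semialgebraic. A semialgebraic subset of $X\times\mathbb{R}^n$ that projects onto $X$ contains the graph of a semialgebraic map $X\to\mathbb{R}^n$. The domain of a semialgebraic map has a finite partition into semialgebraic sets on each of which the map is continuous.

Let $Q=\prod_{s=0}^{N}[2s,2s+1]$, and let $X$ be the set of triples $(a,b,\Lambda)$ formed by two unit vectors and a point $\Lambda\in Q$. Complex vectors are identified with their real and imaginary parts. Consider the points $(a,b,\Lambda,y)\in X\times[-1,1]^{N+1}$ for which some $J\in P_\Lambda$ satisfies
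\begin{align}
\label{y}
E_s\ket{b}=\left(\frac{1-iy_s}{1+iy_s}\right)^{2}E_s\ket{a}=e^{-4i\arctan y_s}\,E_s\ket{a},\qquad s=0,\ldots,N.
\end{align}
In view of \eqref{E} they form a semialgebraic set. It projects onto $X$ by Theorem \ref{thm:cospectral}, since $4\arctan y_s$ covers $[-\pi,\pi]$. We can thus choose a semialgebraic map $y(a,b,\Lambda)$ for which \eqref{y} is solvable, and a finite semialgebraic partition of $X$ on whose pieces $y$ is continuous. Let $g_1,\ldots,g_n$ be the polynomials used to describe the pieces, and let $\nu\geq1$ bound the sum of their degrees. These data depend on the tree only. Put
\begin{align}
r=\frac{1}{4(N+1)\nu^2},\qquad T_0=\frac{4\pi}{r}.
\end{align}

Now fix $a$ and $b$. Let $g(\Lambda)$ be the product of those $g_j(a,b,\Lambda)$ that do not vanish identically in $\Lambda$, and let $|g|$ reach its maximum $\mu>0$ on $Q$ at $\Lambda^*$. Markov's inequality states that a polynomial $p$ of degree at most $\nu$ satisfies $\max|p'|\leq2\nu^2\max|p|$ on an interval of length $1$ \cite{BE}. Every partial derivative of $g$ is thus bounded by $2\nu^2\mu$ on $Q$. Choose a closed cube $Q'\subset Q$ of side $r$, with edges parallel to the axes, that contains $\Lambda^*$. On $Q'$ we have
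\begin{align*}
|g|\geq\mu-2(N+1)\nu^2\mu r=\frac{\mu}{2}.
\end{align*}
Each $g_j(a,b,\cdot)$ is consequently zero throughout $Q'$ or of constant sign there. Hence $\{(a,b)\}\times Q'$ lies in a single piece, and $y(a,b,\cdot)$ is continuous on $Q'$.

Let $(c_0,\ldots,c_N)$ be the center of $Q'$ and take integers $m_s$ with $|2\pi m_s-T_0c_s|\leq\pi$. The continuous map
\begin{align}
\Lambda\longmapsto\left(\frac{2\pi m_s+4\arctan y_s(a,b,\Lambda)}{T_0}\right)_{s=0}^{N}
\end{align}
sends $Q'$ into itself, because its components differ from the $c_s$ by at most $2\pi/T_0=r/2$. By Brouwer's theorem it has a fixed point $\Lambda$. At that point $e^{-iT_0\lambda_s}=e^{-4i\arctan y_s}$, so the matrix $J\in P_\Lambda$ in \eqref{y} satisfies $e^{-iT_0J}\ket{a}=\ket{b}$. It also has $\|J\|\leq2N+1$. Any other time $T$ is obtained by multiplying $J$ by $T_0/T$. Since there are finitely many trees with $N+1$ sites, we arrive at the main result.

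\begin{theorem}
\label{thm:complex}
For each $N$ there is a constant $C_N$ with the following property. On the chain, or on any tree with $N+1$ sites, for all unit vectors $\ket{a},\ket{b}\in\mathbb{C}^{N+1}$ and every $T>0$, there are couplings $J_k\geq0$ and fields $B_\ell$ such that
\begin{align*}
e^{-iTJ}\ket{a}=\ket{b},\qquad T\|J\|\leq C_N.
\end{align*}
The coupling is positive on every bond whose flux \eqref{flux} is not zero.
\end{theorem}

The transfer can then be performed on any connected network, by switching off the bonds outside a spanning tree. On the chain, if the excitation starts at any one site and $b_0b_N\neq0$, no flux vanishes. Fractional revival with arbitrary non-zero complex amplitudes on any set of sites containing both ends is thus realized with all couplings positive, wherever the excitation is launched.

Vanishing couplings cannot be excluded for all pairs. For example, take on the chain $a_\ell=(N+1)^{-1/2}$ and $b_\ell=(-1)^\ell a_\ell$. Conservation of energy gives $J_1+\cdots+J_N=0$, so non-negative couplings must all be zero.

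\section{Isospectral deformations of PST chains and real states}

In this section we work on the chain, and $\ket{a}$ and $\ket{b}$ belong to the unit sphere $\mathbb{S}^N$ of $\mathbb{R}^{N+1}$. For real amplitudes, the revival \eqref{two-site} was obtained in \cite{GVZ} without changing the spectrum of a PST chain, and the same approach was taken in \cite{KayQuantum}. We shall show that it succeeds for every real pair. Define the symmetric orthogonal matrix
\begin{align}
R(J)=\sum_{s=0}^{N}(-1)^{N+s}E_s.
\end{align}
For a PST spectrum, $e^{-iTJ}=e^{i\phi}R(J)$. Our task is thus to solve
\begin{align}
\label{real}
R(J)\ket{a}=\pm\ket{b}
\end{align}
with a given spectrum $\Lambda$, which is fixed from now on.

Let $\eta$ take the single value $1$ for $N$ even and the two values $\pm1$ for $N$ odd. With $D=\diag(1,-1,\ldots,(-1)^N)$, this convention ensures that
\begin{align}
\label{trace}
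\Tr\big(\eta R(J)\big)=\Tr D.
\end{align}
Consider the maps $G_\eta(J)=(\Lambda(J),\eta R(J)\ket{a})$ from $\Omega$ to $\mathbb{R}^{N+1}\times\mathbb{S}^N$, and for an admissible pair put
\begin{align}
d(a,b)=\sum_\eta\deg\big(G_\eta,(\Lambda,b)\big).
\end{align}
Equation \eqref{real} implies that the two states are cospectral. By \eqref{barrier} and the compactness of $P_\Lambda$, the integer $d(a,b)$ is well defined and constant along any path of admissible pairs. If it is not zero, \eqref{real} has a solution with positive couplings. We shall first evaluate $d$ on special pairs, and then join every admissible pair to one of them up to signs.

\subsection*{i. Reduction to a signed count of permutations}

Start from the pair
\begin{align*}
a^0=N^{-1/2}(1,\ldots,1,0)^\top,\qquad b^0=Da^0,
\end{align*}
and suppose that $J\in P_\Lambda$ satisfies $\eta R(J)\ket{a^0}=\ket{b^0}$. Since $R(J)$ commutes with $J$, we have $\bra{a^0}J\ket{a^0}=\bra{b^0}J\ket{b^0}$, which gives $J_1=\cdots=J_{N-1}=0$. Both $J$ and $R(J)$ are then block diagonal with blocks $\{0\},\ldots,\{N-2\},\{N-1,N\}$. The equation now says that $\eta R(J)\ket{\ell}=(-1)^\ell\ket{\ell}$ for all $\ell<N$. By symmetry $R(J)$ is diagonal, and \eqref{trace} gives $\eta R(J)=D$. A tridiagonal matrix that commutes with $D$ is diagonal, so $J=J^\tau$ for some $\tau$.

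Call $\tau$ \emph{parity-alternating} if the parity of $\tau(\ell)-\ell$ does not depend on $\ell$. The diagonal entries of $R(J^\tau)$ are $(-1)^{N+\tau(\ell)}$, so $R(J^\tau)=\pm D$ exactly for these $\tau$. For $N$ even, the trace forces the sign $+$. The solutions for the pair $(a^0,b^0)$ are therefore the $J^\tau$ with $\tau$ parity-alternating, and each occurs for exactly one allowed value of $\eta$.

Near such a $J^\tau$, formula \eqref{pert} and the relation $K(t)D=-DK(t)$ give
\begin{align}
\label{Rlocal}
\eta R(J)=D\big(1-2K(t)\big)+O(|t|^2).
\end{align}
The components of $K(t)a^0$ are $t_{\ell+1}a^0_{\ell+1}-t_\ell a^0_{\ell-1}$, where terms with indices out of range are omitted. If they vanish, reading them from $\ell=N$ down to $\ell=1$ gives $t=0$. Hence $t\mapsto-2DK(t)a^0$ is an isomorphism onto the tangent space of $\mathbb{S}^N$ at $b^0$, and it depends on neither $\tau$ nor $\eta$. In the coordinates $(B,t)$, the differential of $G_\eta$ at $J^\tau$ is the direct sum of this isomorphism and a permutation matrix of determinant $\sgn\tau$. In the original coordinates the Jacobian thus has the sign
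\begin{align}
\label{index2}
\varepsilon'\,\sgn\tau\prod_{k=1}^{N}\kappa_k(\tau),
\end{align}
with $\varepsilon'$ independent of $\tau$ and $\eta$. In contrast with \eqref{index}, the sign of $\tau$ does not cancel.

Let $\sigma$ be any flux pattern. Take $\kappa\in\{\pm1\}^N$ with $\kappa_k=\sigma_k$ for $k<N$, leaving $\kappa_N$ free. For small $\delta>0$ define the unit vectors
\begin{align}
\label{special}
a^\delta=\frac{(1,\ldots,1,c\delta)^\top}{\sqrt{N+c^2\delta^2}},\qquad b^\delta=D\,e^{-2\delta K(\kappa)}a^\delta,\qquad c=\kappa_N(\sigma_N-1).
\end{align}
Expanding \eqref{flux}, one finds
\begin{align*}
S_k&=\frac{4\delta}{N}\,\sigma_k+O(\delta^2),\qquad k<N,\\
S_N&=\frac{\delta^2}{N}\big((c+2\kappa_N)^2-c^2\big)+O(\delta^3)=\frac{4\delta^2}{N}\,\sigma_N+O(\delta^3).
\end{align*}
The pair \eqref{special} thus has the flux pattern $\sigma$ for both values of $\kappa_N$.

By compactness, for small $\delta$ every solution in $P_\Lambda$ of $\eta R(J)\ket{a^\delta}=\ket{b^\delta}$ is close to one of the solutions $J^\tau$ found at $\delta=0$. Near each of these, the implicit function theorem provides exactly one solution with spectrum $\Lambda$ and couplings of unrestricted sign, and it has $t=O(\delta)$. Comparing \eqref{Rlocal} with \eqref{special} gives $K(t-\delta\kappa)a^0=O(\delta^2)$, that is, $t=\delta\kappa+O(\delta^2)$. This solution lies in $\Omega$ if and only if $\kappa(\tau)=\kappa$. From \eqref{index2} we conclude that
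\begin{align}
\label{count}
d(a^\delta,b^\delta)=\pm I(\kappa),\qquad I(\kappa)=\sum_{\substack{\kappa(\tau)=\kappa\\ \tau\text{ parity-alternating}}}\sgn\tau.
\end{align}

\subsection*{ii. Non-vanishing of the signed count}

The involutions used in this step are standard in the study of sign imbalance; see \cite{Stanley} for the domino argument and \cite{Tanimoto} for parity-alternating permutations. A signed count of the same type gives the degrees of real Wronski maps \cite{EG}. The basic observation is that exchanging two consecutive values of $\tau$ that sit at non-neighboring sites preserves the pattern and reverses the sign.

If $\tau$ is not parity-alternating, there is a least $s$ such that the values $s$ and $s+1$ sit at sites of the same parity. These sites are not neighbors, and exchanging the two values does not change $s$. Such permutations therefore cancel in pairs, and
\begin{align}
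\label{all}
I(\kappa)=\sum_{\kappa(\tau)=\kappa}\sgn\tau,
\end{align}
where the sum is now over all permutations with pattern $\kappa$.

Let $N$ be odd. If for some $j$ the values $2j$ and $2j+1$ are not at neighboring sites, exchange them for the least such $j$. This is again a sign-reversing involution. In the remaining terms of \eqref{all}, each pair of values $\{2j,2j+1\}$ occupies two neighboring sites. These pairs of sites tile the chain, so they are $\{0,1\},\{2,3\},\ldots,\{N-1,N\}$. The order within the pairs is fixed by $\kappa_1,\kappa_3,\ldots,\kappa_N$. The pairs themselves are arranged by any permutation of $(N+1)/2$ objects with pattern $(\kappa_2,\kappa_4,\ldots,\kappa_{N-1})$, and there is at least one. Permuting pairs is an even operation, so all remaining terms have the sign $\kappa_1\kappa_3\cdots\kappa_N$. Hence
\begin{align}
\label{odd}
I(\kappa)\neq0\qquad\text{for every $\kappa$ when $N$ is odd}.
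\end{align}

Let $N$ be even and write $\kappa=(\kappa',\kappa_N)$. A permutation $\tau$ whose pattern begins with $\kappa'$ is specified by an arbitrary value $s=\tau(N)$ and by the relative order $\tau'$ of its first $N$ values, which has pattern $\kappa'$. Since $\sgn\tau=(-1)^{N-s}\sgn\tau'$, we get from \eqref{all} and \eqref{odd}
\begin{align}
\label{even}
I(\kappa',1)+I(\kappa',-1)=I(\kappa')\sum_{s=0}^{N}(-1)^{N-s}=I(\kappa')\neq0.
\end{align}
One of the two values of $\kappa_N$ thus gives $I(\kappa)\neq0$. For either parity of $N$, \eqref{count} now shows that every flux pattern is that of some pair $(a',b')$ with $d(a',b')\neq0$.

\subsection*{iii. Passage to an arbitrary real pair}

Let $(a,b)$ be admissible, and let $(a',b')$ have the same flux pattern and $d(a',b')\neq0$. Put $p_\ell=a_\ell^2-b_\ell^2$, define $p'_\ell$ likewise, and let
\begin{align*}
z(p)=\Big(\sqrt{\max(p,0)},\ \sqrt{\max(-p,0)}\Big).
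\end{align*}
Each point of the plane curve $x^2-y^2=p$ can be joined within that curve to $z(p)$ or to $-z(p)$. We move all the points $(a_\ell,b_\ell)$ simultaneously, in three stages. They first travel within their curves to $\pm z(p_\ell)$. They next follow $\pm z((1-u)p_\ell+up'_\ell)$ for $0\leq u\leq1$. They finally travel within the curves $x^2-y^2=p'_\ell$ to $(a'_\ell,b'_\ell)$ or to $-(a'_\ell,b'_\ell)$.

The sums \eqref{flux} keep their signs throughout. The two vectors keep equal norms, and these are not zero because $S_1\neq0$. After normalization we have a path of admissible pairs from $(a,b)$ to $(Za',Zb')$, where $Z$ is diagonal with entries $\pm1$. Applying $Z$ to the whole path gives $d(Za,Zb)=d(a',b')\neq0$. There is hence a $J'\in\Omega$ with spectrum $\Lambda$ such that $R(J')Z\ket{a}=\pm Z\ket{b}$. The matrix $J=ZJ'Z$ differs from $J'$ only by the signs of some couplings, and it solves \eqref{real}. Pairs that are not admissible follow by a limit, since the real symmetric tridiagonal matrices with spectrum $\Lambda$ form a compact set.

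No change of sign is needed when all fluxes are positive. In that case $a_0\neq0$ and $b_N\neq0$. Shrink $a_1,\ldots,a_N$ and $b_0,\ldots,b_{N-1}$ to zero, while increasing $|a_0|$ and $|b_N|$ to preserve the norms. No flux decreases, so this is a path of admissible pairs ending at $(\pm\ket{0},\pm\ket{N})$. The same applies to $(a',b')$. For suitable independent signs, $(\pm a,\pm b)$ is thus joined to $(a',b')$, and \eqref{real} has a solution in $\Omega$. When all fluxes are negative, one exchanges $a$ and $b$ and uses $R(J)^2=1$.

\subsection*{iv. The optimal time}

The equally spaced spectrum $\lambda_s=\frac{\pi}{T}(s-\frac N2)$ of the Krawtchouk chain \cite{Albanese} obeys \eqref{PST} and has $T\Delta=\pi N$. That no narrower spectrum serves for all pairs follows from a known argument \cite{Yung,KayQuantum}. Suppose that $e^{-iTJ}\ket{0}=e^{i\phi}\ket{b}$ with $b$ real and $b_N\neq0$. No coupling can vanish, so the eigenvalues are distinct and $E_s\ket{0}\neq0$ for all $s$. As $E_s\ket{0}$ and $E_s\ket{b}$ are real, $e^{-iT\lambda_s}=\pm e^{i\phi}$. Each of the $N$ gaps is then at least $\pi/T$. The results of this section can be summed up as follows.

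\begin{theorem}
\label{thm:real}
For all real unit vectors $\ket{a},\ket{b}$ and every spectrum $\Lambda$ obeying \eqref{PST}, there is an $XX$ chain with real couplings and spectrum $\Lambda$ such that
\begin{align*}
e^{-iTJ}\ket{a}=\pm e^{i\phi}\ket{b}.
\end{align*}
The couplings can be taken positive if the fluxes are all positive or all negative. In particular, every real pair is connected with $T\Delta=\pi N$. This value is optimal: $T\Delta\geq\pi N$ is necessary whenever $\ket{a}=\ket{0}$ and $b_N\neq0$.
\end{theorem}

The global phase can be removed by adding a constant to the fields. Negative couplings, on the other hand, are sometimes unavoidable with a PST spectrum. Take $N=2$, $\ket{a}=\ket{1}$ and $\ket{b}=(\ket{0}+\ket{2})/\sqrt2$. Both fluxes are non-zero, so neither coupling can vanish. Here $R(J)=1-2E_1$, and \eqref{real} makes $\ket{a}\mp\ket{b}$ an eigenvector for $\lambda_1$. Its two end components are equal, whereas positive couplings would give $\chi_2(\lambda_1)<0$.

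\section{Almost perfect transfer between complex states in polynomial time}

The argument of Section 5 gives no useful estimate of $C_N$. On the chain, an explicit bound is available if a small error is allowed. As in \cite{KS,KayNJP}, we shall move the eigenvalues while keeping the weights fixed. The point is to bound the resulting error uniformly in the weights.

Let $0<\epsilon\leq1$, take $T=1$, and put
\begin{align*}
h=\lceil\log_2(N+1)\rceil,\qquad L=\frac{26Nh^2}{\epsilon}.
\end{align*}
Suppose first that the complex pair $(a,b)$ is admissible. By Theorem \ref{thm:cospectral}, it is cospectral for some $J\in\Omega$ with eigenvalues $Ls$, $s=0,\ldots,N$. Choose $\theta_s\in[0,2\pi)$ such that $E_s\ket{b}=e^{-i(Ls+\theta_s)}E_s\ket{a}$. For $0\leq u\leq1$, let $J(u)$ and $W(u)$ be given by \eqref{W}, with the weights of $J$ and the eigenvalues $\lambda_s(u)=Ls+u\theta_s$. Writing $U=\diag(e^{-i\lambda_s(1)})$, we have $\ket{b}=W(0)^\top UW(0)\ket{a}$ and $e^{-iJ(1)}=W(1)^\top UW(1)$. Therefore
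\begin{align}
\label{error}
\big\|e^{-iJ(1)}\ket{a}-\ket{b}\big\|\leq2\|W(1)-W(0)\|\leq2\max_u\|\dot W\|,
\end{align}
where the dot denotes the derivative in $u$ and matrix norms are operator norms.

The columns $q_0,\ldots,q_N$ of $W$ result from the Gram--Schmidt process applied to the vectors $(\sqrt{w_s}\,\lambda_s^\ell)_s$. Hence $q_0\wedge\cdots\wedge q_{k-1}=x/\|x\|$, where the coordinates of $x$ are the weighted Vandermonde determinants
\begin{align*}
x_Y=\prod_{s\in Y}\sqrt{w_s}\prod_{\substack{r,s\in Y\\ r<s}}(\lambda_s-\lambda_r),\qquad Y\subset\{0,\ldots,N\},\quad|Y|=k.
\end{align*}
Since $L\geq4\pi$, we have $\lambda_s-\lambda_r\geq L(s-r)/2$ for $r<s$. Using $\sum_{j=1}^N1/j\leq h$, we obtain
\begin{align*}
\frac{|\dot x_Y|}{x_Y}\leq\sum_{0\leq r<s\leq N}\frac{4\pi}{L(s-r)}\leq\frac{4\pi Nh}{L}=:\gamma.
\end{align*}
The derivative of $x/\|x\|$ thus has norm at most $\gamma$. In terms of the antisymmetric matrix $\Gamma=W^\top\dot W$, this reads
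\begin{align}
\label{corner}
\sum_{\ell<k\leq m}\Gamma_{m\ell}^2\leq\gamma^2,\qquad k=1,\ldots,N.
\end{align}
Split $\{0,\ldots,N\}$ into two nearly equal intervals, split these again, and so on; after $h$ rounds only single indices remain. The entries of $\Gamma$ whose two indices are first separated at a given round form a block diagonal matrix. Each block consists of a submatrix of one of the corners in \eqref{corner} and of its negative transpose, so its norm is at most $\gamma$. It follows that $\|\dot W\|=\|\Gamma\|\leq h\gamma$.

The error \eqref{error} is then at most $8\pi Nh^2/L=(8\pi/26)\,\epsilon<\epsilon$. The remaining margin covers pairs that are not admissible, since they can be replaced by nearby admissible ones. The width of the spectrum of $J(1)$ is at most $NL+2\pi$, and we reach the following conclusion.

\begin{theorem}
\label{thm:approx}
For all unit vectors $\ket{a},\ket{b}\in\mathbb{C}^{N+1}$, every $T>0$ and every $0<\epsilon\leq1$, there is an $XX$ chain with positive couplings such that
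\begin{align*}
\big\|e^{-iTJ}\ket{a}-\ket{b}\big\|\leq\epsilon,\qquad T\Delta\leq\frac{33\,N^2\lceil\log_2(N+1)\rceil^2}{\epsilon}.
\end{align*}
\end{theorem}

\section{Conclusion}

A static nearest-neighbor $XX$ chain can carry any one-excitation state exactly into any other, and so can any tree of spins. Perfect state transfer and fractional revival at the two ends are special cases. For real states on a chain, the spectrum of any PST chain can be kept, and the worst-case value of $T\Delta$ is exactly $\pi N$. Both results rest on the fact that a bond with non-zero flux cannot be cut. This allows the solutions to be counted at weak coupling, where they are labeled by permutations.

Our arguments prove existence and do not give the couplings in closed form. Two questions are also left open. The first is the growth of $C_N$ for exact transfer between complex states. It is at least linear by Theorem \ref{thm:real}, and we have proved a polynomial upper bound only for approximate transfer. The second is to decide, for a pair in which some flux vanishes, whether all couplings can nevertheless be positive. This is in part an arithmetic question, since already the transfer from the end of a chain to the first site past its middle leads to ideal solutions of the Prouhet--Tarry--Escott problem \cite{CCS}.

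\end{document}
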